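# ARBITRARY ORDER, LINEAR AND DECOUPLED SCHEMES THAT UNCONDITIONALLY DISSIPATE THE ORIGINAL ENERGY OF A HYDRODYNAMIC SMECTIC-A MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time discretizations of E's model of smectic-A liquid crystals, with the full anisotropic viscous stress, in two and three dimensions. For every $k\ge1$ we construct a one-step scheme of order $k$ that solves a fixed number of linear problems per step, separately for the layer variable and for the flow. The scheme is uniquely solvable and dissipates the original energy for every step size. It needs no auxiliary energy, no truncation of the potential and no stabilization constant. For smooth solutions we prove optimal error estimates for the velocity, the layer variable and, when $k\ge2$, the pressure. For arbitrary data of finite energy, we prove subsequential convergence to a weak solution as the step tends to zero, and convergence to a single equilibrium for every fixed step.

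## 1. Introduction

The molecules of a smectic-A liquid crystal lie in layers and point along the layer normal. In the continuum theory of E [6] the layers are the level sets of a function $\phi$, whose evolution is coupled to the incompressible Navier–Stokes equations with an anisotropic viscous stress. Once the constraint $|\nabla\phi|=1$ is replaced by a Ginzburg–Landau penalty, one obtains a stiff system with a decreasing energy. Its weak solutions and long time behavior are studied, under other boundary conditions, in [17, 19].

A good scheme should inherit this decay whatever the time step. Guillén-González and Tierra [10] gave a linear second order scheme that is stable under a step restriction. Chen, Yang and Zhang [2] removed the restriction by invariant energy quadratization (IEQ). Their two schemes are linear and formally of second order, with first order pressure, and they solve for the velocity and the layer variable together. Guo, Zou and Zhang [11] later constructed a decoupled second order finite element scheme with a scalar auxiliary variable, and proved error estimates. In [2, 11] the quantity that decreases is a *modified* energy. It contains an auxiliary variable, which need not stay close to the potential it represents when the step is large.

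For related equations, quadratization gives linear schemes of any order, again for a modified energy [9]. The original energy can be dissipated by solving nonlinear equations, either for all unknowns [13] or for a multiplier [3, 4]. Linear Runge–Kutta schemes for gradient flows dissipate it under positivity conditions on the tableau, with sufficiently large stabilization [8, 15]. Quan, Zheng and Zhou [18] reach any order for $L^2$ gradient flows, assuming a Lipschitz nonlinearity and a step restriction. For coupled flows, Li, Shen and Wang [16] obtain linear, decoupled schemes of orders one and two that dissipate the original energy of Navier–Stokes–Darcy models, with an error analysis at first order in two dimensions. Convergence of a first order IEQ scheme to weak solutions of a nematic model is proved in [22].

The purpose of this paper is to remove the restrictions on the order, the energy and the step size at the same time. For every $k\ge 1$ we construct a scheme that is

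1. linear, decoupled and uniquely solvable for every step (Theorem 3.1);
2. dissipative for the original energy for every step (Theorem 3.2);
3. of order $k$ for smooth solutions, including the pressure if $k\ge2$ (Theorems 4.1 and 4.2);
4. convergent, along a subsequence, to a weak solution for all data of finite energy (Theorem 4.3);
5. convergent to one equilibrium as $t\to\infty$, for every fixed step (Theorem 4.4).

To our knowledge, no earlier linear scheme for this model is known to have property 2, or to be energy stable with order above two.

The scheme first takes a purely dissipative step, and records the energy $N^2$ that this step releases. The remaining terms are then restored by explicit correction sweeps, damped so that they spend only a fixed fraction of $N^2$. Damping makes stability easy; the difficulty is to show that it does not destroy consistency. Our main estimate, Theorem 3.3, shows that the undamped corrections spend only $O(\tau^{1/4})N^2$, where $\tau$ is the step, whenever the dissipation rate $N^2/\tau$ is bounded. The estimate is relative to $N^2$, so it stays valid near equilibria.

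Several ingredients are classical: discontinuous Galerkin time stepping [21], correction sweeps [5], the relaxation of an increment by a scalar [14], and the taming of explicit terms [12]. All stages are compared with one basic increment also in [18], and the energy bound replaces a Lipschitz hypothesis also in [15].

Section 2 presents the model. Section 3 defines the schemes and proves their solvability and stability. Section 4 contains the convergence results, and Section 5 some remarks on their scope.

## 2. Model

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain with outward normal $m$. Let $K,M,\epsilon,\mu_4>0$ and $\mu_1,\mu_5\ge0$. The total energy of $z=(u,\phi)$ is

$$E(z)=\int_\Omega\Big(\frac12|u|^2+\frac K2|\Delta\phi|^2+F(\nabla\phi)\Big)dx,\qquad F(g)=\frac K{4\epsilon^2}(|g|^2-1)^2. \tag{2.1}$$

The model of [2, 6, 10] is

$$\phi_t+u\cdot\nabla\phi=-Mw,\qquad w=K\Delta^2\phi-\nabla\cdot F'(\nabla\phi), \tag{2.2}$$

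$$u_t+u\cdot\nabla u-\nabla\cdot\sigma(u,\phi)+\nabla\pi=w\nabla\phi,\qquad \nabla\cdot u=0, \tag{2.3}$$

with $u=0$ and $\partial_m\phi=\partial_m\Delta\phi=0$ on $\partial\Omega$. The pressure of [2] is $p=\pi-\phi w$. With $D(u)=\frac12(\nabla u+\nabla u^T)$, the stress is

$$\sigma=\mu_1(\nabla\phi^TD(u)\nabla\phi)\nabla\phi\otimes\nabla\phi+\mu_4D(u)+\mu_5\big(D(u)\nabla\phi\otimes\nabla\phi+\nabla\phi\otimes D(u)\nabla\phi\big).$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Set $a_\phi(u,v)=(\sigma(u,\phi),\nabla v)$ and $b(u,v,v')=(u\cdot\nabla v,v')$. The form $a_\phi$ is symmetric, and we denote its operator by $\mathcal A_\phi$. Smooth solutions satisfy $\frac d{dt}E=-\mathcal D(u,w;\phi)$, where

$$\mathcal D(u,w;\phi)=\underbrace{\mu_1\|\nabla\phi^TD(u)\nabla\phi\|^2+\mu_4\|D(u)\|^2+2\mu_5\|D(u)\nabla\phi\|^2}_{a_\phi(u,u)}+M\|w\|^2. \tag{2.4}$$

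The mean of $\phi$ is conserved, and we normalize it to zero.

Let $H$ and $V$ be the closures in $L^2$ and $H^1_0$ of the compactly supported smooth solenoidal fields. Let $A=-\Delta$ with Neumann conditions on functions of mean zero. Denote by $\dot H^j$ the associated Hilbert scale, with norms $|\chi|_j=\|A^{j/2}\chi\|$. For $0\le j\le4$ these are equivalent to the Sobolev norms, and $\dot H^4$ carries both boundary conditions. Elements of $\dot H^{-1}$ act on $H^1$ by annihilating constants. We use the spaces

$$X=H\times\dot H^2,\quad \|y\|_X^2=\|y_u\|^2+K|y_\phi|_2^2,\qquad Y=V\times\dot H^4,\quad\|y\|_Y=\|\nabla y_u\|+|y_\phi|_4 .$$

For $G\in H^{-1}\times L^2$, the pairing $\langle G,y\rangle_X=\langle G_u,y_u\rangle+K(G_\phi,A^2y_\phi)$ extends the inner product of $X$. Define $f(\phi)$ and $w(\phi)$ by

$$\langle f(\phi),\chi\rangle=(F'(\nabla\phi),\nabla\chi),\qquad w(\phi)=KA^2\phi+f(\phi).$$

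Then $E'(z)=(u,w(\phi))$, and the equilibria are the states with $u=0$ and $w(\phi)=0$.

The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$, with Hölder's inequality, give for $v\in H_0^1$

$$\|v\|_{L^3}\le C\|v\|^{1/2}\|\nabla v\|^{1/2},\qquad\|\nabla\phi\|_{L^\infty}\le C|\phi|_3,\qquad\|v\cdot\nabla\phi\|_{H^1}\le C\|\nabla v\|\,|\phi|_3 . \tag{2.5}$$

Since $F'$ is cubic and $F'(\nabla\phi)\cdot m=0$ on $\partial\Omega$, they also give

$$\begin{aligned}|f(\phi)-f(\phi')|_{-1}&\le C|\phi-\phi'|_2&&\text{on bounded sets of }\dot H^2,\\ \|f(\phi)-f(\phi')\|&\le C|\phi-\phi'|_2&&\text{on bounded sets of }\dot H^3.\end{aligned} \tag{2.6}$$

For $v\in V$ we always have $a_\phi(v,v)\ge\frac{\mu_4}2\|\nabla v\|^2$. For $\phi,\phi'$ in a bounded set of $\dot H^3$, the forms are uniformly bounded on $H^1_0$, and

$$|(a_\phi-a_{\phi'})(u,v)|\le C\,\big\||\nabla(\phi-\phi')|\,|\nabla u|\big\|\,\|\nabla v\|. \tag{2.7}$$

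## 3. Numerical schemes

Fix integers $k,J\ge1$ and any $\kappa\in(0,1)$, and put $\rho=(1-\kappa)/2$. Let $z^0\in X$, $\tau>0$, $t_n=n\tau$ and $I=I_n=(t_n,t_{n+1}]$. Constants $C$ may depend on $\Omega$, the model parameters, $k$, $\kappa$ and $E(z^0)$, but not on $\tau$ or $n$.

### 3.1. The linear problems

Let $\mathcal P$ denote the polynomials on $I$ of degree at most $k-1$, with values in a space that will be clear from the context. Let $\Pi$ be the $L^2(I)$ projection onto $\mathcal P$. On $\mathcal P$, the maximum and the root mean square of a Hilbert norm are equivalent, and differentiation costs a factor $C/\tau$. These constants depend only on $k$.

Let $\ell\in\mathcal P$ be the scalar polynomial with $\int_I\ell\chi\,dt=\chi(t_n^+)$ for all $\chi\in\mathcal P$, so that $|\ell|\le C/\tau$. The discontinuous Galerkin derivative of $y\in\mathcal P$ with initial value $y^-$ is

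$$\partial_\tau[y;y^-]=y_t+\ell\,(y(t_n^+)-y^-).$$

Its integral over $I$ is $y(t_{n+1})-y^-$, and in any inner product

$$2\int_I(\partial_\tau[y;y^-],y)\,dt=\|y(t_{n+1})\|^2-\|y^-\|^2+\|y(t_n^+)-y^-\|^2. \tag{3.1}$$

Given $\bar\phi\in\dot H^3$, put $\mathcal L=\operatorname{diag}(\mathcal A_{\bar\phi},MKA^2)$. This operator is self-adjoint on $X$, and $\langle\mathcal Ly,y\rangle_X\ge c\|y\|_Y^2$ with $c>0$ independent of $\bar\phi$. We set

$$\|y\|_\tau=\|y\|_X+\tau^{1/2}\|y\|_Y,\qquad\|y\|_{\tau,I}=\sup_I\|y\|_\tau,\qquad\|G\|_{\tau,*}=\sup_{0\ne v\in Y}\frac{\langle G,v\rangle_X}{\|v\|_\tau}.$$

By interpolation,

$$\|y_u\|_{L^3}+|y_\phi|_3\le C\tau^{-1/4}\|y\|_\tau. \tag{3.2}$$

**Lemma 3.1.** *The following problems have unique solutions in $\mathcal P$, and the constants do not depend on $\bar\phi$.*

*(a) If $\partial_\tau[y;0]+MKA^2y=\Pi G$ with $G\in L^\infty(I;\dot H^i)$, then*
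$$\max_I|y|_{i+j}\le C\tau^{1-j/4}\sup_I|G|_i,\qquad0\le j\le4.$$

*(b) If $\partial_\tau[y;y^-]+\mathcal Ly=\Pi G$ with $y^-\in X$ and $G\in L^\infty(I;V'\times\dot H^0)$, then*
$$\|y\|_{\tau,I}\le C\|y^-\|_X+C\tau\sup_I\|G\|_{\tau,*}.$$

*Proof.* On scalar polynomials, $T=\tau\partial_\tau[\,\cdot\,;0]$ is a matrix depending only on $k$. Suppose $(T+\lambda)y=0$. If $\lambda>0$, then (3.1) gives $y=0$. If $\lambda=0$, it gives $y(t_n^+)=0$, hence $y_t=0$ and $y=0$. By continuity and the behavior as $\lambda\to\infty$, it follows that $\|(T+\lambda)^{-1}\|\le C/(1+\lambda)$ for all $\lambda\ge0$.

Expanding in eigenfunctions of $A$ gives (a). Expanding in eigenfunctions of $\mathcal L$ gives, for $y^-=0$,
$$\max_I\|(1+\tau\mathcal L)^{1/2}y\|_X\le C\tau\sup_I\|(1+\tau\mathcal L)^{-1/2}G\|_X .$$
This implies (b), since $\|(1+\tau\mathcal L)^{1/2}v\|_X\ge c\|v\|_\tau$. A nonzero $y^-$ amounts to the additional source $\ell y^-$. $\square$

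Since $\mathcal L$ is diagonal, (b) can be applied to each component separately.

### 3.2. The scheme of order $k$

We use the convention $x/0=+\infty$ for all $x\ge0$.

**Scheme 1.** *Given $z^n=(u^n,\phi^n)\in X$, compute $z^{n+1}$ as follows.*

**Step 1 (dissipation).** *Find $\phi_0\in\mathcal P$, and then $u_0\in\mathcal P$ with values in $V$, from*

$$\partial_\tau[\phi_0;\phi^n]+Mw_0=0,\qquad w_0=KA^2\phi_0+f(\phi^n), \tag{3.3}$$

$$\partial_\tau[u_0;u^n]+\mathcal A_{\bar\phi}u_0=0\ \text{ in }V',\qquad\bar\phi=\phi_0(t_{n+1}). \tag{3.4}$$

*Put $z_0=(u_0,\phi_0)$, $\bar z=(\bar u,\bar\phi)=z_0(t_{n+1})$ and $\bar w=w_0(t_{n+1})$. Define $N=N_n\ge0$ and $Q$ by*

$$N^2=\int_I\mathcal D(u_0,w_0;\bar\phi)\,dt+\frac12\|z_0(t_n^+)-z^n\|_X^2,\qquad Q(y)=\frac12\|y\|_X^2+\langle f(\phi^n),y_\phi\rangle. \tag{3.5}$$

**Step 2 (correction).** *Collect the omitted terms in $\mathcal G=(\mathcal G_u,\mathcal G_\phi)$:*

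$$\begin{aligned}\langle\mathcal G_u(u,\phi),v\rangle&=-b(u,u,v)+\langle w(\phi),v\cdot\nabla\phi\rangle-(a_\phi-a_{\bar\phi})(u,v),\\ \mathcal G_\phi(u,\phi)&=-u\cdot\nabla\phi-M\big(f(\phi)-f(\phi^n)\big).\end{aligned} \tag{3.6}$$

*For $j=1,\dots,J$, find $\eta_j\in\mathcal P$ and define $z_j=(u_j,\phi_j)$ by*

$$\partial_\tau[\eta_j;0]+\mathcal L\eta_j=\Pi\mathcal G(z_{j-1}),\qquad z_j=z_0+\theta_j\eta_j, \tag{3.7}$$

$$\theta_j=\min\Big\{1,\ \frac N{|\!|\!|\eta_j|\!|\!|},\ \frac{\rho N^2}{\big(Q(\bar z+\eta_j(t_{n+1}))-Q(\bar z)\big)_+}\Big\}, \tag{3.8}$$

*where*
$$|\!|\!|\eta|\!|\!|^2=\frac1\tau\int_I\big(\|\eta\|_X^2+\tau\|\nabla\eta_u\|^2+\tau^{1/2}|\eta_\phi|_3^2\big)dt.$$

**Step 3 (update).** *With $\delta=z_J(t_{n+1})-z^n$, set*

$$R=\frac{3K}{2\epsilon^2}\int_\Omega(|\nabla\phi^n|+|\nabla\delta_\phi|)^2|\nabla\delta_\phi|^2dx,\qquad\gamma_n=\min\Big\{1,\frac{\rho N^2}R\Big\},\qquad z^{n+1}=z^n+\gamma_n\delta. \tag{3.9}$$

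**Remark 3.1.** One step consists of $J+1$ linear fourth order problems and $J+1$ linear Stokes problems, each with $k$ stages. The two operators do not change during the step. If $\mu_1=\mu_5=0$, they have constant coefficients and are the same for all steps. The two components of (3.7) are solved independently. All scalars are given by explicit formulas, and all time integrals have polynomial integrands.

We begin with solvability.

**Theorem 3.1.** *For every $\tau>0$ and $z^n\in X$, Scheme 1 determines a unique $z^{n+1}\in X$. All $z_j$ take values in $V\times\dot H^3$.*

*Proof.* Lemma 3.1(a), with source $-Mw(\phi^n)\in\dot H^{-2}$, gives a unique $\phi_0-\phi^n$ with values in $\dot H^2$. By (3.3), $w_0$ has values in $\dot H^2$. Hence $KA^2\phi_0=w_0-f(\phi^n)\in\dot H^{-1}$, that is, $\phi_0\in\dot H^3$. Thus $a_{\bar\phi}$ is bounded on $V$, and Lemma 3.1(b) gives $u_0$.

By (2.5) and (2.6), $\mathcal G$ maps $V\times\dot H^3$ into $H^{-1}\times\dot H^{-1}$. Lemma 3.1, applied to each component, now gives each $\eta_j$ in turn, with values in $V\times\dot H^3$. $\square$

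The next theorem is the energy law. It concerns the energy (2.1) itself.

**Theorem 3.2.** *For every $\tau>0$, $k,J\ge1$ and $z^n\in X$,*

$$E(z^{n+1})\le E(z^n)-\kappa\gamma_nN_n^2\le E(z^n)-\kappa\gamma_n\int_{I_n}\mathcal D(u_0,w_0;\bar\phi)\,dt. \tag{3.10}$$

*Proof.* Testing (3.3) with $w_0$ and (3.4) with $u_0$, and using (3.1), we obtain

$$Q(z^n)-Q(\bar z)=N^2. \tag{3.11}$$

By the convexity of $Q$ and (3.8),
$$Q(z^n+\delta)-Q(\bar z)\le\theta_J\big(Q(\bar z+\eta_J(t_{n+1}))-Q(\bar z)\big)\le\rho N^2 .$$
Since $F''(g)\le3K\epsilon^{-2}|g|^2\,\mathrm{Id}$, Taylor's formula gives, for $0\le\gamma\le1$,

$$\begin{aligned}E(z^n+\gamma\delta)-E(z^n)&\le Q(z^n+\gamma\delta)-Q(z^n)+\gamma^2R\\&\le\gamma\big(Q(z^n+\delta)-Q(z^n)+\gamma R\big).\end{aligned} \tag{3.12}$$

For $\gamma=\gamma_n$, the last bracket is at most $(-1+\rho+\rho)N^2=-\kappa N^2$. $\square$

**Remark 3.2.** Theorems 3.1 and 3.2 concern a single step, so they hold for arbitrary variable steps. The proof of (3.10) uses only test functions from the trial spaces. It therefore carries over to conforming Galerkin discretizations in space, with any norm in place of $|\!|\!|\cdot|\!|\!|$.

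### 3.3. The damping factors

Inequality (3.10) would have little value if the factors $\theta_j$ and $\gamma_n$ were usually small. We now show that they are not. Put $s=s_n=\tau^{-1/2}N_n$. By Theorem 3.2, the sequence $z^n$ is bounded in $X$.

**Lemma 3.2.** *For all $\tau>0$, $0\le j\le J$ and $t\in I$,*

$$\begin{gathered}N\le C,\qquad\|z_j-z^n\|_X\le CN,\qquad\|\nabla u_j\|+\|w_0\|\le Cs,\\|\phi_j-\bar\phi|_3\le C\tau^{1/4}s,\qquad|\bar\phi|_3\le C(1+s).\end{gathered} \tag{3.13}$$

*Proof.* By (3.11), $N^2\le Q(z^n)-\inf Q\le C$. By (3.8), $|\!|\!|z_j-z_0|\!|\!|\le N$, so it suffices to treat $j=0$. The bound on $\nabla u_0$ and $w_0$ follows from (3.5).

Test (3.3) with $\partial_tw_0=KA^2\partial_t\phi_0$ and (3.4) with $\partial_tu_0$. The inverse inequality in time gives
$$\int_I\|\partial_tz_0\|_X^2\,dt\le\frac C\tau\int_I\mathcal D(u_0,w_0;\bar\phi)\,dt+\|z_0(t_n^+)-z^n\|_X\|\partial_tz_0(t_n^+)\|_X .$$
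Hence $\tau\int_I\|\partial_tz_0\|_X^2dt\le CN^2$, and $\|z_0-z^n\|_X\le CN$.

Next, $KA^2(\phi_0-\bar\phi)=w_0-\bar w$ gives $|\phi_0-\bar\phi|_4\le Cs$. Interpolating with $|\phi_0-\bar\phi|_2\le C\tau^{1/2}s$ gives the fourth bound. The last one follows from $KA^2\bar\phi=\bar w-f(\phi^n)$. $\square$

**Theorem 3.3.** *There are $\gamma_*>0$ and $\tau_*\in(0,1]$, independent of $n$ and $\tau$, with the following properties.*

*(i) $\gamma_n\ge\gamma_*$ for every $\tau>0$, and $\gamma_n=1$ if $\tau\le\tau_*$.*

*(ii) For every $L\ge1$ there are $C_L$ and $\tau_L\in(0,\tau_*]$ such that, if $\tau\le\tau_L$ and $s_n\le L$, then $\theta_1=\dots=\theta_J=1$ and*
$$E(z^{n+1})\le E(z^n)-(1-C_L\tau^{1/4})N_n^2. \tag{3.14}$$

*(iii) If $\tau\le\tau_*$, the intervals $I_n$ with $s_n>L$ have total length at most $E(z^0)/(\kappa L^2)$.*

*Proof.* (i) By Hölder's inequality and (3.13),
$$R\le C\|\nabla\delta_\phi\|_{L^3}^2\le C\|\delta_\phi\|^{1/2}|\delta_\phi|_2^{3/2}\le CN^2 .$$
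This gives $\gamma_*$. Now let $\tau\le1$. We have $\|\bar\phi-\phi^n\|\le M\int_I\|w_0\|dt\le C\tau s$. The two terms of $\mathcal G_\phi(z_{J-1})$ satisfy
$$\|u_{J-1}\cdot\nabla\phi_{J-1}\|\le Cs,\qquad|f(\phi_{J-1})-f(\phi^n)|_{-1}\le CN .$$
By Lemma 3.1(a), $\|\delta_\phi\|\le C(\tau s+\tau^{3/4}N)\le C\tau^{1/2}N$. Therefore

$$R\le C\tau^{1/4}N^2, \tag{3.15}$$

and $\gamma_n=1$ for small $\tau$.

(ii) Let $\tau\le1$ and $s\le L$, and allow $C$ to depend on $L$. Write $(u,\phi)=z_{j-1}$ and $\eta=\eta_j$. We claim that

$$|\!|\!|\eta|\!|\!|\le C\tau^{1/4}N,\qquad\big|Q(\bar z+\eta(t_{n+1}))-Q(\bar z)\big|\le C\tau^{1/4}N^2. \tag{3.16}$$

For small $\tau$ this gives $\theta_j=1$. Together with (3.11), (3.12) and (3.15), it also gives (3.14).

By (3.13), $\phi$ and $\bar\phi$ are bounded in $\dot H^3$. Moreover,
$$\|u-\bar u\|\le C\tau^{1/2}s,\qquad\|u-\bar u\|_{L^3}+\|\nabla(\phi-\bar\phi)\|_{L^\infty}+|w(\phi)-\bar w|_{-1}\le C\tau^{1/4}s,$$
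where we used $w(\phi)-\bar w=KA^2(\phi-\bar\phi)+f(\phi)-f(\phi^n)$. By (2.5) and (2.7),

$$\langle\mathcal G_u,v\rangle=-b(u,u,v)+(\bar w,v\cdot\nabla\phi)+\langle r,v\rangle,\qquad|\langle r,v\rangle|\le C\tau^{1/4}s\|\nabla v\|. \tag{3.17}$$

The first two terms are bounded by $Cs^2\|v\|_{L^3}+Cs\|v\|$. Thus (3.2) gives $\|(\mathcal G_u,0)\|_{\tau,*}\le C\tau^{-1/4}s$, and Lemma 3.1(b) gives

$$\|\eta_u\|+\tau^{1/2}\|\nabla\eta_u\|\le C\tau^{3/4}s=C\tau^{1/4}N. \tag{3.18}$$

Split $\eta_\phi=\eta'+\eta''$ according to the two terms of $\mathcal G_\phi$. We have $|u\cdot\nabla\phi|_1\le Cs$ and $|f(\phi)-f(\phi^n)|_{-1}\le CN$. By Lemma 3.1(a),

$$|\eta'|_i\le C\tau^{(5-i)/4}s\quad(2\le i\le4),\qquad|\eta''|_i\le C\tau^{(3-i)/4}N\quad(0\le i\le3). \tag{3.19}$$

Estimates (3.18) and (3.19) prove the first part of (3.16).

For the second part, write $\hat\eta=\eta(t_{n+1})$, and similarly $\hat\eta'$, $\hat\eta''$. Then
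$$Q(\bar z+\hat\eta)-Q(\bar z)=(\bar u,\hat\eta_u)+(\bar w,\hat\eta')+(\bar w,\hat\eta'')+\tfrac12\|\hat\eta\|_X^2 .$$
The last two terms are $O(\tau^{1/4}N^2)$ by (3.18) and (3.19). For the first two, test the equations for $\eta_u$ and $\eta'$ with the time independent functions $\bar u$ and $\bar w$. Using (3.17),

$$\begin{aligned}(\bar u,\hat\eta_u)+(\bar w,\hat\eta')=\int_I\Big[&-b(u,u,\bar u)+(\bar w,(\bar u-u)\cdot\nabla\phi)+\langle r,\bar u\rangle\\&-a_{\bar\phi}(\eta_u,\bar u)-MK(\bar w,A^2\eta')\Big]dt .\end{aligned}$$

Here the elastic force and the transport term have combined into the small difference $\bar u-u$. By skew symmetry, $-b(u,u,\bar u)=b(u,\bar u,u-\bar u)$, which is bounded by $Cs^2\|u-\bar u\|_{L^3}$. Hence each of the five terms is bounded by $C\tau^{1/4}s^2$. Since $\tau s^2=N^2$, (3.16) follows.

(iii) Summing (3.10) with $\gamma_n=1$ gives

$$\sum_{n\ge0}\tau s_n^2\le E(z^0)/\kappa, \tag{3.20}$$

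and the assertion follows from Chebyshev's inequality. $\square$

## 4. Convergence analysis

### 4.1. Error estimates

In this subsection $z=(u,\phi)$ solves (2.2)–(2.3) with $z(0)=z^0$, and

$$u\in C^k([0,T];V\cap H^3),\qquad\phi\in C^k([0,T];\dot H^4),\qquad\pi\in C^k([0,T];L^2). \tag{4.1}$$

We take $T/\tau$ to be an integer. Constants may also depend on $T$ and these norms. Let $z_\tau=(u_\tau,\phi_\tau)$ be equal to $z_J$ on each $I_n$.

**Theorem 4.1.** *Assume (4.1) and $J\ge2k+2$. For all sufficiently small $\tau$, every $\theta_j$ and $\gamma_n$ on $[0,T]$ equals $1$, so that $z^n=z_\tau(t_n)$ for $n\ge1$. Moreover,*

$$\sup_{0<t\le T}\|z_\tau-z\|_X+\Big(\int_0^T\|z_\tau-z\|_Y^2\,dt\Big)^{1/2}\le C\tau^k. \tag{4.2}$$

*Proof.* On $I$, let $Z\in\mathcal P$ be the Radau projection of $z$: $Z(t_{n+1})=z(t_{n+1})$, and $Z-z$ is orthogonal to polynomials of degree at most $k-2$. Integration by parts gives $\partial_\tau[Z;z(t_n)]=\Pi z_t$. Also $Z-z=O(\tau^k)$ in $H^3\times H^4$, uniformly on $I$; see [21, Chapter 12].

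Put $e^n=z^n-z(t_n)$. We argue by induction on $n$, with the hypothesis

$$\|e^n\|_\tau\le\tau^{3/4}. \tag{4.3}$$

It holds for $n=0$. None of the constants below depends on $n$.

*The dissipation step.* The difference $y=\phi_0-Z_\phi$ satisfies
$$\partial_\tau[y;e^n_\phi]+MKA^2y=\Pi\Big(u\cdot\nabla\phi-M(f(\phi^n)-f(\phi))+MKA^2(\phi-Z_\phi)\Big).$$
The first source is bounded in $\dot H^1$. By (4.3), $\phi^n$ is bounded in $\dot H^4$, so the other two are $O(\tau^{3/4})$ in $L^2$ by (2.6). Lemma 3.1 gives $|y|_2+\tau^{1/2}|y|_4\le C\tau^{3/4}$. In particular, $\bar\phi$ is bounded in $\dot H^4$.

The difference $u_0-Z_u$ solves the velocity equation with initial value $e_u^n$ and source $-\Pi u_t-\mathcal A_{\bar\phi}Z_u$, which is bounded in $L^2$. Lemma 3.1(b) now yields

$$\|z_0-z\|_{\tau,I}\le B_0\tau^{3/4} \tag{4.4}$$

for some constant $B_0$. By (3.5), $s_n\le L$ for a fixed $L$. Theorem 3.3 therefore shows that all damping factors in this step equal $1$ when $\tau$ is small.

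*A Lipschitz estimate.* Let $C_1$ be the constant of Lemma 3.1(b), and put $B=\max(B_0,C_1)+1$. Let $\mathcal B$ be the set of functions $y:I\to Y$ with $\|y-z\|_{\tau,I}\le B\tau^{3/4}$. For small $\tau$ it contains $z$, $Z$ and $z_0$. By (3.2) and (4.4), every $(u',\phi')\in\mathcal B$ satisfies
$$\|\nabla(u'-u)\|\le C\tau^{1/4},\qquad|\phi'|_4\le C,\qquad\|\nabla(\phi'-\bar\phi)\|_{L^\infty}\le C\tau^{1/2}.$$
Let $y'=(u',\phi')$ and $y''=(u'',\phi'')$ belong to $\mathcal B$, and put $\zeta=y'-y''$. We claim that, pointwise in time and for all $v\in H_0^1\times\dot H^4$,

$$|\langle\mathcal G(y')-\mathcal G(y''),v\rangle_X|\le C\big(\|\zeta\|_\tau\|v\|_Y+\|\zeta\|_Y\|v\|_X\big). \tag{4.5}$$

The difference of the convective terms is
$$b(\zeta_u,u,v_u)+b(u,\zeta_u,v_u)+b(\zeta_u,u'-u,v_u)-b(u''-u,v_u,\zeta_u).$$
It is bounded by $C\|\nabla\zeta_u\|\|v_u\|+C\tau^{1/4}\|\zeta_u\|_{L^3}\|\nabla v_u\|$. The difference of the elastic terms is bounded by $C|\zeta_\phi|_4\|v_u\|$. The difference of the viscous terms is
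$$(a_{\phi'}-a_{\bar\phi})(\zeta_u,v_u)+(a_{\phi'}-a_{\phi''})\big(u+(u''-u),v_u\big).$$
By (2.7), it is bounded by
$$C\big(\tau^{1/2}\|\nabla\zeta_u\|+|\zeta_\phi|_1+\tau^{1/4}|\zeta_\phi|_3\big)\|\nabla v_u\|.$$
Finally, $\|\mathcal G_\phi(y')-\mathcal G_\phi(y'')\|\le C\|\zeta\|_X$ by (2.5) and (2.6). With (3.2), these bounds prove (4.5). In particular,

$$\tau\|\mathcal G(y')-\mathcal G(y'')\|_{\tau,*}\le C\tau^{1/2}\|\zeta\|_\tau. \tag{4.6}$$

*The sweeps.* The exact solution satisfies $z_t+\mathcal Lz=(0,-Mf(\phi^n))+\mathcal G(z)$. Hence, for $j\ge1$,

$$\partial_\tau[z_j-Z;e^n]+\mathcal L(z_j-Z)=\Pi\big(\mathcal G(z_{j-1})-\mathcal G(z)+\mathcal L(z-Z)\big). \tag{4.7}$$

If $z_{j-1}\in\mathcal B$, then Lemma 3.1(b) and (4.6) give
$$\|z_j-Z\|_{\tau,I}\le C_1\|e^n\|_X+C\tau^{1/2}\|z_{j-1}-z\|_{\tau,I}+C\tau^{k+1/2}.$$
Thus $z_j\in\mathcal B$ for small $\tau$, and all iterates lie in $\mathcal B$. By the same lemma and (4.6), each sweep multiplies the distance between consecutive iterates by at most $C\tau^{1/2}$. Since $J-1\ge2k+1$,

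$$\|z_J-z_{J-1}\|_{\tau,I}\le C\tau^{3/4}\tau^{(2k+1)/2}=C\tau^{k+5/4}. \tag{4.8}$$

*The error recursion.* Put $e=z_J-Z$, so that $e(t_{n+1})=e^{n+1}$. By (4.5), (4.7) and (4.8),
$$\partial_\tau[e;e^n]+\mathcal Le=\Pi\big(\mathcal G(z_J)-\mathcal G(Z)+r\big),\qquad|\langle r,v\rangle_X|\le C\tau^k\|v\|_Y .$$
Lemma 3.1(b) and (4.6) give, after absorbing the term $C\tau^{1/2}\|e\|_{\tau,I}$,

$$\|e\|_{\tau,I}\le C\big(\|e^n\|_X+\tau^{k+1/2}\big). \tag{4.9}$$

Testing with $e$, and using (3.1) and (4.5), we obtain
$$\|e^{n+1}\|_X^2-\|e^n\|_X^2+2c\int_I\|e\|_Y^2\,dt\le C\int_I(\|e\|_\tau+\tau^k)\|e\|_Y\,dt .$$
By Young's inequality and (4.9),
$$\|e^{n+1}\|_X^2+c\int_I\|e\|_Y^2\,dt\le(1+C\tau)\|e^n\|_X^2+C\tau^{2k+1}.$$
The discrete Gronwall inequality gives

$$\|e^{n+1}\|_X^2+\int_0^{t_{n+1}}\|e\|_Y^2\,dt\le C\tau^{2k}. \tag{4.10}$$

Then (4.9) gives $\|e\|_{\tau,I}\le C\tau^k$, which is at most $\tau^{3/4}$ for small $\tau$. This closes the induction and proves (4.2). $\square$

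When $\theta_J=1$, the discrete pressure $\pi_\tau\in\mathcal P$ is the multiplier of mean zero in

$$\partial_\tau[u_J;u^n]+\mathcal A_{\bar\phi}u_J+\nabla\pi_\tau=\Pi\mathcal G_u(z_{J-1})\quad\text{in }H^{-1}. \tag{4.11}$$

It is the sum of the multipliers of (3.4) and of the last sweep. Set $p_\tau=\pi_\tau-\phi_\tau w(\phi_\tau)$.

**Theorem 4.2.** *Under the hypotheses of Theorem 4.1, and for $k\ge2$,*
$$\|p_\tau-p\|_{L^2(0,T;L^2/\mathbb R)}\le C\tau^k.$$

*Proof.* Normalize $\pi$ to have mean zero. Put $\tilde e=z_J-z$, $\dot e=\partial_\tau[e_u;e_u^n]$ and $\omega=\|e\|_Y+\tau^k$. By (4.10), $\int_0^T\omega^2dt\le C\tau^{2k}$. Subtracting the projection of (2.3) from (4.11) gives

$$\dot e+\mathcal A_{\phi(t_n)}e_u+\nabla(\pi_\tau-\Pi\pi)=\Pi(r_1+r_2+r_3), \tag{4.12}$$

where
$$\begin{aligned}r_1&=-\tilde e_u\cdot\nabla u-u\cdot\nabla\tilde e_u+w(\phi_J)\nabla\phi_J-w\nabla\phi-(\mathcal A_{\phi_J}-\mathcal A_\phi)u-\mathcal A_\phi(Z_u-u),\\ r_2&=-\tilde e_u\cdot\nabla\tilde e_u-(\mathcal A_{\phi_J}-\mathcal A_\phi)\tilde e_u-(\mathcal A_\phi-\mathcal A_{\phi(t_n)})e_u,\\ r_3&=\mathcal G_u(z_{J-1})-\mathcal G_u(z_J).\end{aligned}$$

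Since $u$ is bounded in $H^3$ and $\phi_J$ in $H^4$, we have $\|r_1\|\le C\omega$. By (3.2) and $k\ge2$,
$$\|\tilde e_u\|_{L^3}+|\tilde e_\phi|_3\le C\tau^{k-1/4}\le C\tau,$$
so $\|r_2\|_{H^{-1}}\le C\tau\omega$. Estimating $r_3$ by (4.5) and (4.8), we find
$$|\langle r_1+r_2+r_3,v\rangle|\le C\omega\,(\|v\|+\tau\|\nabla v\|),\qquad v\in H_0^1 .$$

Test (4.12) with $\dot e$, which takes values in $V$. We use (3.1) in the inner product $a_{\phi(t_n)}$, and the inverse estimate
$$\tau^2\int_I\|\nabla\dot e\|^2dt\le C\int_I\omega^2dt+C\tau\|\nabla e_u^n\|^2 .$$
This gives
$$\int_I\|\dot e\|^2dt+a_{\phi(t_n)}(e_u^{n+1},e_u^{n+1})-a_{\phi(t_n)}(e_u^n,e_u^n)\le C\int_I\omega^2dt+C\tau\|\nabla e_u^n\|^2 .$$
Consecutive forms $a_{\phi(t_n)}$ differ by $O(\tau)$, and $\sum_n\tau\|\nabla e_u^n\|^2\le C\int_0^T\omega^2dt$. Summing over $n$ therefore gives $\int_0^T\|\dot e\|^2dt\le C\tau^{2k}$.

Now apply the Nečas inequality $\|q\|_{L^2/\mathbb R}\le C\|\nabla q\|_{H^{-1}}$ to (4.12). It bounds $\pi_\tau-\Pi\pi$ by $C\tau^k$ in $L^2(0,T;L^2)$. The same bound holds for $\pi-\Pi\pi$ by (4.1), and for $\phi_\tau w(\phi_\tau)-\phi w$ by (4.2). $\square$

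**Remark 4.1.** The rates are optimal for polynomials of degree $k-1$. By (4.2), the full energy balance also holds to order $k$:
$$E(z^n)+\int_0^{t_n}\mathcal D(u_\tau,w(\phi_\tau);\phi_\tau)\,dt=E(z^0)+O(\tau^k).$$

### 4.2. Convergence to weak solutions

We now drop (4.1). A pair $z\in L^\infty(0,T;X)\cap L^2(0,T;Y)$ is a *weak solution* if, with $w=w(\phi)$,

$$\begin{aligned}\int_0^T\big[-(u,v_t)+b(u,u,v)+a_\phi(u,v)-(w,v\cdot\nabla\phi)\big]dt&=(u^0,v(0)),\\ \int_0^T\big[-(\phi,\chi_t)+(u\cdot\nabla\phi+Mw,\chi)\big]dt&=(\phi^0,\chi(0))\end{aligned} \tag{4.13}$$

for all solenoidal $v\in C_c^\infty([0,T)\times\Omega)$ and all $\chi\in C_c^1([0,T);\dot H^2)$.

**Theorem 4.3.** *Let $z^0\in X$, $T>0$ and $k,J\ge1$. Every sequence $\tau\to0$ has a subsequence along which $z_\tau$ converges in $L^2(0,T;X)$ to a weak solution $z$. For almost every $t$, this solution satisfies*

$$E(z(t))+\int_0^t\mathcal D(u,w;\phi)\,dt'\le E(z^0). \tag{4.14}$$

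*Proof.* Let $\tau\le\tau_*$, so that $z^{n+1}=z_J(t_{n+1})$. We regard $z_j$, $\bar z$, $z^n$, $w_0$ and $\theta_J$ as functions on $(0,T)$, defined interval by interval. Put $\Omega_T=(0,T)\times\Omega$.

*Bounds.* By (3.13) and (3.20), the functions $z_j$ and $\bar z$ are bounded in $L^\infty(X)\cap L^2(V\times\dot H^3)$, and $w_0$ is bounded in $L^2(\Omega_T)$. The differences between $z_j$, $\bar z$, $z^n$ and the piecewise linear interpolant $\tilde z$ of the nodal values are $O(\tau^{1/2})$ in $L^2(X)$. The inequality
$$\|\nabla\phi\|_{L^{10}}^{10}\le C|\phi|_2^8|\phi|_3^2$$
bounds $\nabla\phi_j$ and $\nabla\bar\phi$ in $L^{10}(\Omega_T)$. By Theorem 3.3(ii) and (iii), $\theta_J\to1$ in measure.

*Compactness.* Integrating the scheme over $I_n$ gives

$$z^{n+1}-z^n=\int_{I_n}\big[-\mathcal Lz_J-(0,Mf(\phi^n))+\theta_J\mathcal G(z_{J-1})\big]dt. \tag{4.15}$$

Pair this in the $L^2$ duality with $(v,\chi)$ in the unit ball of $(V\cap H^3)\times\dot H^2$. Each viscous term is bounded by an expression $C(1+\|\nabla\phi\|_{L^8}^4)\|\nabla u\|$, where $u$ and $\phi$ are among the functions bounded above. The elastic term is bounded by $C(1+|\phi_{J-1}|_3)$, and the other terms by $C$. Hence $\tilde z_t$ is bounded in $L^1(0,T)$ with values in the dual of that space.

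For each $t_*>0$, $\tilde z$ is also bounded in $L^2(t_*,T;V\times\dot H^3)$ once $\tau<t_*$. The Aubin–Lions–Simon lemma [20, Corollary 4] and the $L^\infty(X)$ bound give a subsequence with $\tilde z\to z$ in $L^2(0,T;X)$. All the functions $z_j$, $\bar z$ and $z^n$ have this same limit. Moreover, $z_j\rightharpoonup z$ in $L^2(V\times\dot H^3)$, and $\nabla\phi_j,\nabla\bar\phi\to\nabla\phi$ in $L^8(\Omega_T)$.

*The limit equations.* By (2.6), $f(\phi^n)$ and $f(\phi_{J-1})$ converge to $f(\phi)$ in $L^2(\dot H^{-1})$. Thus $w_0\rightharpoonup w(\phi)$ in $L^2(\Omega_T)$. Since $\|f(\phi)\|\le C|\phi|_3$ on bounded sets of $\dot H^2$, it follows that $\phi\in L^2(\dot H^4)$.

Test (4.15) with $(v,\chi)(t_n)$ and sum by parts. The viscous coefficients have degree at most four in the layer gradient, so they converge strongly in $L^2(\Omega_T)$. They multiply weakly convergent velocity gradients. In the elastic term, $w(\phi_{J-1})$ converges weakly in $L^2(\dot H^{-1})$, while $v\cdot\nabla\phi_{J-1}$ converges strongly in $L^2(H^1)$. The convection and transport terms converge by the strong convergence in $L^2(X)$.

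All these products converge weakly in $L^1(0,T)$. The factor $\theta_J$ is bounded and tends to $1$ in measure, so it does not alter their limits. This proves (4.13).

*The energy inequality.* Choose $L=L(\tau)\to\infty$ so slowly that $\tau\le\tau_L$ and $C_L\tau^{1/4}\to0$. Let $\mathbf 1_\tau$ be the indicator of the intervals with $s_n\le L$. It tends to $1$ in measure. For $t\in I_n$, (3.10) and (3.14) give
$$E(z^{n+1})+(1-o(1))\int_0^t\mathbf 1_\tau\,\mathcal D(u_0,w_0;\bar\phi)\,dt'\le E(z^0).$$
Along a further subsequence, $z^{n+1}\to z(t)$ in $X$ for almost every $t$. Consider the four quantities whose squared norms make up $\mathcal D$ in (2.4), multiplied by $\mathbf 1_\tau$. Each is bounded in $L^2(\Omega_T)$ if its coefficient is positive. Each converges weakly in $L^1(\Omega_T)$ to the corresponding quantity for $z$, by the convergences above. Weak lower semicontinuity in $L^2$ gives (4.14). $\square$

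### 4.3. Long time behavior

The last result shows that the damping cannot stall the scheme, however large the step. We use the Łojasiewicz–Simon inequality in the following form [7, Theorem 1]. Let $E$ be real analytic on a Hilbert space $X$. Suppose that $E'(z_\infty)=0$ and that $E''(z_\infty):X\to X'$ is Fredholm of index zero. Then there are $\alpha\in(0,\frac12]$ and $C,r>0$ such that

$$|E(y)-E(z_\infty)|^{1-\alpha}\le C\|E'(y)\|_{X'}\qquad\text{if }\|y-z_\infty\|_X<r. \tag{4.16}$$

**Theorem 4.4.** *For every $\tau>0$, $k,J\ge1$ and $z^0\in X$, the whole sequence $z^n$ converges in $X$ to an equilibrium. The fixed points of Scheme 1 are exactly the equilibria.*

*Proof.* Here constants may depend on $\tau$. We have $u^n=\bar u+(u^n-\bar u)$ and $w(\phi^n)=\bar w+KA^2(\phi^n-\bar\phi)$. Hence (3.10), (3.13) and Theorem 3.3(i) give

$$E(z^n)-E(z^{n+1})\ge\kappa\gamma_*N_n^2,\qquad\|z^{n+1}-z^n\|_X+\|E'(z^n)\|_{X'}\le CN_n. \tag{4.17}$$

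At a fixed point $N_n=0$, so it is an equilibrium. Conversely, at an equilibrium $z_0\equiv z^n$ solves Step 1, so $N_n=0$ and $z^{n+1}=z^n$.

In general, (4.17) gives $N_n\to0$. By (3.13), $z^n$ is within $CN_n$ of a bounded subset of $V\times\dot H^3$. The sequence therefore has a limit point $z_\infty$ in $X$, and $E'(z_\infty)=0$. The energy is a continuous polynomial on $X$. Its Hessian is the Riesz isomorphism plus a compact operator, because $\dot H^2$ embeds compactly in $W^{1,3}$. Thus (4.16) applies.

We now follow the argument of [1]. Put $h_n=E(z^n)-E(z_\infty)$, which decreases to $0$. If some $h_n$ vanishes, the sequence is eventually constant by (4.17). Otherwise, whenever $\|z^n-z_\infty\|_X<r$, concavity and (4.16)–(4.17) give
$$h_n^\alpha-h_{n+1}^\alpha\ge\alpha h_n^{\alpha-1}(h_n-h_{n+1})\ge cN_n\ge c'\|z^{n+1}-z^n\|_X .$$
Choose $n_0$ with $\|z^{n_0}-z_\infty\|_X+h_{n_0}^\alpha/c'<r$. By induction, the sequence stays in this ball for $n\ge n_0$ and has finite length. It therefore converges to $z_\infty$. $\square$

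## 5. Conclusions and remarks

For every order $k$, we have constructed a linear scheme for the smectic-A flow model that separates the layer variable from the flow and dissipates the original energy at every step size. The scheme is optimally accurate for smooth solutions, converges along subsequences for data of finite energy, and reaches an equilibrium for every fixed step.

These gains have a cost. A step requires $2k+3$ pairs of linear solves when $J=2k+2$, and the velocity and pressure are computed from Stokes problems rather than by the projection methods of [2, 11]. The law (3.10) is an inequality with the factor $\kappa\gamma_n$, although $\kappa$ may be any number below one and the full dissipation is recovered in Remark 4.1 and (4.14). As in [2], the analysis is discrete in time only. We have not tracked the dependence of the constants on $\epsilon$, and we report no computations.
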